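\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Power-law Casimir forces between impurities in the plane-wave phase of a spin-orbit coupled Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-distance Casimir potential between two static impurities in the plane-wave phase of a Bose-Einstein condensate (BEC) with spin-orbit coupling (SOC). This potential was previously found to oscillate, with a range set by the healing length. We show that it has a power-law tail. At any impurity strength, each impurity enters the tail through one number, the derivative of its energy with respect to the condensate momentum. For Raman-induced SOC in $d=2,3$ dimensions the tail is dipolar and decays as $r^{-d}$, much more slowly than the $r^{-7}$ potential of an ordinary three-dimensional superfluid. For two-dimensional Rashba SOC it decays as $|x|^{-3/2}$ inside a parabolic region around the direction of the condensate momentum. Outside this region two-phonon exchange dominates, and identical impurities attract with a potential $\propto y^{-4}$. Microscopic calculations show that the tails are present even for impurities that couple only to the total density.
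\end{abstract}
\maketitle

\section{Introduction}

Impurities in a quantum fluid interact by exchanging its excitations. In an ordinary BEC, the exchange of one Bogoliubov phonon gives a Yukawa potential whose range is the healing length \cite{Bijlsma}. At larger distances the exchange of two phonons takes over. It gives a potential $\propto r^{-3}$ in one dimension \cite{Schecter} and, as shown by Fujii, Hongo and Enss, $\propto r^{-7}$ in a three-dimensional Galilean-invariant superfluid \cite{Fujii}. A single phonon gives no power law there, because it couples to a static impurity only through a time derivative.

With SOC, bosons can condense into a plane wave (PW) of finite momentum \cite{Lin,Wang,Li}. He, Sun and Ji \cite{He} calculated the one-phonon Casimir potential in this phase to second order in the impurity coupling. They found anisotropic oscillations and a range of the order of the healing length, and they left multi-phonon exchange open. Later work treated polarons dressed by rotons \cite{Roton}, bipolarons bound by the anisotropic interaction \cite{Bipolaron}, and the thermal Casimir force between walls \cite{Thermal}. To our knowledge, the asymptotic force between two impurities has not been determined.

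In this paper we obtain this force, without expanding in the impurity coupling. The PW breaks inversion and time reversal, so an impurity at rest carries an excess current $p$ and couples linearly to the gradient of the phase. For Raman-induced SOC this gives the dipolar potential (\ref{dip}). For Rashba SOC it gives the potential (\ref{wake}), which is confined to a parabolic region. We then solve the two-phonon problem for Rashba SOC and find the law (\ref{y4}) outside that region. We also calculate $p$ in mean-field theory. In the Rashba and spin-symmetric Raman cases it starts at second order in the impurity coupling, so the leading tail lies beyond the order treated in Ref.~\cite{He}.

Section II defines the model and its low-energy theory. Section III treats the two types of SOC and the two-phonon process. Section IV summarizes the results and their limits.

\section{Model and Formalism}

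\subsection{Model}

We use the model of Ref.~\cite{He} with the impurities fixed at $\mathbf r_1$ and $\mathbf r_2$. At zero temperature, and with $\hbar=m_B=1$,
\begin{align}
H={}&\int d^dr\Big[\hat\phi^\dagger(H_0-\mu)\hat\phi+\frac{g_0}{2}\hat n^2+\frac{g_s}{2}\hat S^2\Big]\nonumber\\
&+g_I\sum_{i=1,2}\hat n(\mathbf r_i).
\end{align}
Here $\hat n=\hat n_\uparrow+\hat n_\downarrow$, $\hat S=\hat n_\uparrow-\hat n_\downarrow$, and the interactions are normal ordered. The couplings are $g_0=g(1+\eta)/2$ and $g_s=g(1-\eta)/2$, with $g=g_{\uparrow\uparrow}=g_{\downarrow\downarrow}$ and $\eta=g_{\uparrow\downarrow}/g$. For Raman-induced and Rashba SOC, respectively,
\begin{align}
H_0(\mathbf k)&=k^2/2-k_Lk_x\sigma_z+\Omega\sigma_x,\\
H_0(\mathbf k)&=k^2/2-k_L(k_x\sigma_x+k_y\sigma_y).
\end{align}
We take $d=2,3$ in the first case, and $d=2$, $|\eta|<1$ in the second. The condensate momentum is $\mathbf k_0=k_0\mathbf e_x$ with $k_0>0$. We write $\alpha=\Omega/k_L^2$, $\gamma=2gn/k_L^2$ and $\epsilon=q^2/2$.

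Two symmetries survive in the PW phase. One is the mirror $y\to-y$, combined with a spin rotation in the Rashba case. The other is time reversal combined with inversion. It is present because $H_0(\mathbf k)$ is a real matrix, in the Rashba case after the spin rotation $(\sigma_x,\sigma_y)\to(\sigma_z,\sigma_x)$. It acts on the condensate phase as
\begin{equation}
\theta(\mathbf r,t)\to-\theta(-\mathbf r,-t).\label{PT}
\end{equation}

\subsection{Casimir potential between two impurities}

The Casimir potential is $V(\mathbf r)=F_{12}-F_1-F_2+F_0$. Here $\mathbf r=\mathbf r_1-\mathbf r_2$, and $F$ is the ground-state grand potential with the indicated impurities present. To order $g_I^2$ its Fourier transform is $-g_I^2\chi(\mathbf q)$, where $\chi$ is the static density response. This is the quantity studied in Ref.~\cite{He}.

To go beyond this order we use the effective field theory of the phase \cite{Son,Schecter,Fujii}, under two assumptions.

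(i) The PW is stable, and the phonon at $\mathbf q=0$ is its only gapless excitation.

(ii) Each impurity has a short-range potential, binds no net vorticity, and has no low-energy internal state. The state around it keeps the symmetries of the PW.

Neither $g$ nor $g_I$ has to be small, and the two impurities may differ.

Let $P(\mu,\mathbf k)$ be the pressure of the state with condensate momentum $\mathbf k$, imposed by twisted boundary conditions. Let $\mathcal E_i(\mu,\mathbf k)$ be the excess grand potential of impurity $i$ alone in this state. Number conservation allows only derivatives of $\theta$. A phase linear in $t$ and $\mathbf r$ simply shifts $\mu$ and $\mathbf k$. Therefore
\begin{align}
\mathcal L={}&P(\mu-\partial_t\theta,\mathbf k_0+\nabla\theta)\nonumber\\
&-\sum_i\delta(\mathbf r-\mathbf r_i)\,\mathcal E_i(\mu-\partial_t\theta,\mathbf k_0+\nabla\theta)+\cdots,\label{L}
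\end{align}
where the omitted terms contain higher derivatives of $\theta$. We use analytic regularization. Integrals without a scale then vanish, and the coefficients in Eq.~(\ref{L}) have their physical values.

In equilibrium $\partial_{\mathbf k}P=0$. The second derivatives of $P$ define the stiffnesses $\rho_x=-\partial_{k_x}^2P$ and $\rho_\perp=-\partial_{k_y}^2P$, the compressibility $\chi_0=\partial_\mu^2P>0$, and $n_k=\partial_\mu\partial_{k_x}P=\partial n/\partial k_x$.

Now consider the impurity terms linear in $\theta$. The term $\partial_t\theta(\mathbf r_i)$ is a total derivative. Transverse gradients are forbidden by the mirror, and second derivatives by Eq.~(\ref{PT}). The leading coupling is thus the energy $p_i\,\partial_x\theta(\mathbf r_i)$, with
\begin{equation}
p_i=\frac{\partial\mathcal E_i}{\partial k_x}\bigg|_{\mu,\ \mathbf k=\mathbf k_0}.\label{p}
\end{equation}
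By the Hellmann-Feynman theorem, $p_i$ is the change in the total current $\int\hat\phi^\dagger(\partial H_0/\partial k_x)\hat\phi$ caused by the impurity. We call it the moment of the impurity. Inversion forces it to vanish in an ordinary superfluid at rest, but no symmetry does so here.

Write the static quadratic energy as $\frac12\sum_{\mathbf q}\mathcal K(\mathbf q)|\theta_{\mathbf q}|^2$. Minimizing over $\theta$ gives the one-phonon potential
\begin{equation}
V_1(\mathbf r)=-p_1p_2\int\frac{d^dq}{(2\pi)^d}\,\frac{q_x^2}{\mathcal K(\mathbf q)}\,e^{i\mathbf q\cdot\mathbf r}.\label{V1}
\end{equation}
All orders in $g_I$ are contained in $p_1$ and $p_2$. For a weak impurity, second-order perturbation theory for $\mathcal E$ gives
\begin{equation}
p=g_In_k-\frac{g_I^2}{2}\int\frac{d^dq}{(2\pi)^d}\,\partial_{k_x}\chi(\mathbf q;\mu,\mathbf k)+O(g_I^3).\label{pexp}
\end{equation}
We evaluate this below with the mean-field $n$ and the Bogoliubov $\chi$. The ultraviolet divergence of $\int\chi$ is then proportional to $n$. It renormalizes $g_I$, and it is absent from Eq.~(\ref{pexp}) when $n_k=0$.

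\section{Results}

\subsection{Raman-induced 1D SOC}

In this case $\mathcal K=\rho_\perp(\kappa q_x^2+q_\perp^2)$, with $\kappa=\rho_x/\rho_\perp>0$. Put $R^2=x^2+\kappa r_\perp^2$. The Fourier transform of $1/\mathcal K$ is $1/(4\pi\rho_\perp R)$ for $d=3$ and $-\ln R/(2\pi\rho_\perp\sqrt\kappa)$ for $d=2$. Equation (\ref{V1}) is $p_1p_2$ times its second derivative in $x$, so
\begin{equation}
V(\mathbf r)\simeq\frac{p_1p_2}{\rho_\perp}\times
\begin{cases}
\dfrac{2x^2-\kappa r_\perp^2}{4\pi R^5},&d=3,\\[3mm]
\dfrac{x^2-\kappa y^2}{2\pi\sqrt\kappa\,R^4},&d=2.
\end{cases}\label{dip}
\end{equation}

The corrections follow from power counting. Under $\mathbf r,t\sim L$ the phase scales as $L^{-(d-1)/2}$. An extra pair of derivatives costs $L^{-2}$, an extra impurity insertion costs $L^{-d}$, and a loop costs $L^{-d-1}$. The corrections to Eq.~(\ref{dip}) are therefore $O(r^{-d-2})$, up to logarithms. Two-phonon exchange enters only at order $r^{-2d-1}$.

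Identical impurities thus repel along the SOC axis and attract perpendicular to it. Along any ray off the nodal cone, the sign changes found in Ref.~\cite{He} stop at a finite distance. The flow around each impurity has the form of the backflow around a particle moving through helium \cite{Feynman}, although the impurity is at rest and the condensate carries no current.

We now calculate the coefficients. The mean-field grand-potential density is
\begin{align}
f={}&n(k^2/2-\mu)-k_Lk_xS-\Omega\sqrt{n^2-S^2}\nonumber\\
&+g_0n^2/2+g_sS^2/2.
\end{align}
Its PW minimum has $S/n=k_0/k_L\equiv\zeta$, with $\sqrt{1-\zeta^2}=\Omega/(k_L^2-g_sn)$ \cite{Li}. The second variation is given by
\begin{align}
2\delta f={}&g_0\delta n^2+g_s\delta S^2+w(\delta S-\zeta\delta n)^2\nonumber\\
&-2k_L\delta k_x(\delta S-\zeta\delta n)+n\,\delta\mathbf k^2,\label{hess}
\end{align}
where $w=\Omega/[n(1-\zeta^2)^{3/2}]$. Define $G=g_0+g_s\zeta^2$ and $N=Gw+g_0g_s$. Minimizing over $\delta n$ and $\delta S$ gives
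\begin{gather}
\rho_\perp=n,\qquad\kappa=1-\frac{k_L^2G}{nN},\nonumber\\
n_k=-\frac{g_sk_0}{N},\qquad\frac{\partial S}{\partial k_x}=\frac{g_0k_L}{N}.
\end{gather}
If the impurity also has a spin coupling $g_I'\hat S$, its moment at first order is
\begin{equation}
p=\frac{g_I'g_0k_L-g_Ig_sk_0}{N}.\label{p1}
\end{equation}
For $\eta\ne1$, the tail is therefore already present at order $g_I^2$.

This can be checked in Bogoliubov theory. For $\mathbf q\to0$, the quantum pressure and the massive relative phase of the two components drop out. Equation (\ref{hess}) with $\delta\mathbf k=\nabla\theta$ then gives
\begin{equation}
\chi(\mathbf q)=\chi_0+\frac{n_k^2q_x^2}{n(\kappa q_x^2+q_\perp^2)}+O(q^2).
\end{equation}
This equals the direction-dependent compressibility found by Martone \emph{et al.}, Eq.~(21) of Ref.~\cite{Martone}. Since $\chi$ is smooth for $\mathbf q\neq0$, the second term fixes the tail of its Fourier transform. It reproduces Eq.~(\ref{dip}) with $p=g_In_k$.

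For $\eta=1$ and $g_I'=0$, the case plotted in Ref.~\cite{He}, Eq.~(\ref{p1}) vanishes and we need the next order. Let $\Omega_k=(\Omega^2+k_L^2k^2)^{1/2}$, $\zeta_k=k_Lk/\Omega_k$ and $\alpha_k=\Omega/\Omega_k$, for $\mathbf k=k\mathbf e_x$. We eliminate the spinor orthogonal to the condensate. The fluctuation at $\pm\mathbf q$ then has the single-particle energy
\begin{equation}
\Sigma_\pm=\epsilon\pm(k-k_L\zeta_k)q_x-\frac{k_L^2\alpha_k^2q_x^2}{\epsilon+2\Omega_k\pm(k+k_L\zeta_k)q_x}.
\end{equation}
The interaction involves only the sum of the two amplitudes. Minimizing over their difference gives
\begin{equation}
\chi=\frac{2n}{2gn+\Sigma},\qquad\Sigma=\frac{2\Sigma_+\Sigma_-}{\Sigma_++\Sigma_-}.
\end{equation}
Because $n_k=0$, Eq.~(\ref{pexp}) becomes
\begin{equation}
p=g_I^2n\int\frac{d^dq}{(2\pi)^d}\,\frac{\partial_k\Sigma}{(2gn+\Sigma)^2}.\label{p2R}
\end{equation}
At $k=k_0$ we have $\Sigma\ge0$, and $\partial_k\Sigma$ is bounded. For $q\gg k_L$,
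\begin{equation}
\Sigma\simeq\epsilon,\qquad\partial_k\Sigma\simeq-\frac{k_L^2q_x^2}{\epsilon}\,\partial_k\alpha_k^2=\frac{2\alpha^2k_0q_x^2}{\epsilon}.
\end{equation}
For $\gamma\gg1$ these momenta dominate the integral, and
\begin{equation}
p\simeq g_I^2\alpha^2k_0\times
\begin{cases}
\sqrt{n/g}\,/3\pi,&d=3,\\
1/2\pi g,&d=2.
\end{cases}
\end{equation}
The integral (\ref{p2R}) is analytic in $\gamma>0$, so it can vanish only at isolated values. Hence the dipolar tail survives when all interactions are spin independent. It is then of order $g_I^4$.

\subsection{Rashba-type SOC}

Rotational symmetry now makes $P$ and $\mathcal E_i$ functions of $|\mathbf k|$, so that $\rho_\perp=0$. The phase has the elasticity of a smectic \cite{Jian}. Expanding $|\mathbf k_0+\nabla\theta|-k_0$ gives the strain
\begin{equation}
E=\partial_x\theta+(\partial_y\theta)^2/2k_0.
\end{equation}
We write $\rho=\rho_x$ and keep the leading bending term, whose coefficient defines a length $\lambda$. The imaginary-time Lagrangian is
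\begin{align}
\mathcal L_E={}&\frac\rho2\Big[\frac{(\partial_\tau\theta)^2}{c^2}+\Big(E+\frac{in_k}{\rho}\partial_\tau\theta\Big)^2+\lambda^2(\partial_y^2\theta)^2\Big]\nonumber\\
&+\sum_ip_i\,\delta(\mathbf r-\mathbf r_i)E,\label{LE}
\end{align}
where $\rho/c^2=\chi_0+n_k^2/\rho$. The same $p_i$ multiplies the one-phonon and the two-phonon parts of $E$. States with $k<k_0$ are unstable to undulations, so the derivative (\ref{p}) is taken from above.

The $n_k$ term in the square has no effect on static quantities. In each loop it is removed by shifting the $x$ momentum by $in_k\omega/\rho$, where $\omega$ is the loop frequency. The shift crosses no pole, because $\chi_0>0$ implies $|n_k|/\rho<1/c$. We drop this term from now on.

The natural scaling is $y\sim L$, $x,\tau\sim L^2$ and $\theta\sim L^{-1/2}$. In the action, the linear impurity vertex and the cubic bulk vertex scale as $L^{-1/2}$. The quadratic impurity vertex and the quartic bulk vertex scale as $L^{-1}$. Every term omitted from Eq.~(\ref{LE}) is smaller, by at least $L^{-2}$, than the retained term with the same number of fields. Dividing by the time $L^2$, we obtain
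\begin{equation}
V=V_1+V_{\rm nl}+V_2+O(L^{-5}),\label{sum}
\end{equation}
up to logarithms, with $L=|y|+\sqrt{\lambda|x|}$. The term $V_1$ is of order $L^{-3}$. There are exactly two contributions of order $L^{-4}$. The first, $V_{\rm nl}$, is the sum of tree diagrams with three impurity insertions. The second, $V_2$, is the sum of one-loop diagrams with two insertions.

For $V_1$ we use $\mathcal K=\rho(q_x^2+\lambda^2q_y^4)$ in Eq.~(\ref{V1}). For $x\ne0$ the $q_x$ integral gives $(p_1p_2\lambda q_y^2/2\rho)\,e^{-\lambda q_y^2|x|}$. In terms of
\begin{equation}
\mathcal H=\frac{e^{-y^2/4\lambda|x|}}{\sqrt{4\pi\lambda|x|}},
\end{equation}
we find $V_1=-(\lambda p_1p_2/2\rho)\,\partial_y^2\mathcal H$, that is,
\begin{equation}
V_1=\frac{p_1p_2}{8\rho\sqrt{\pi\lambda}\,|x|^{3/2}}\Big(1-\frac{y^2}{2\lambda|x|}\Big)e^{-y^2/4\lambda|x|}.\label{wake}
\end{equation}
Identical impurities repel for $y^2<2\lambda|x|$ and attract on the flanks. This is a two-dimensional analog of the interaction between inclusions in a classical smectic \cite{Turner}.

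For the other two terms we rescale,
\begin{equation}
\tilde x=\lambda x,\quad\tilde\tau=\lambda c\tau,\quad\theta=k_0\lambda u,\quad\tilde p_i=\frac{p_i}{\rho k_0\lambda}.
\end{equation}
With $\tilde E=\partial_{\tilde x}u+(\partial_yu)^2/2$ and $h=\sum_i\tilde p_i\,\delta(\tilde x-\tilde x_i)\delta(y-y_i)$, the action becomes
\begin{equation}
\frac{\rho k_0^2\lambda^2}{c}\int d\tilde\tau\,d\tilde x\,dy\Big[\frac{(\partial_{\tilde\tau}u)^2+\tilde E^2+(\partial_y^2u)^2}{2}+h\tilde E\Big].\label{S}
\end{equation}
An energy is $\lambda c$ times the action per unit $\tilde\tau$.

The term $V_{\rm nl}$ follows from the method of Brener and Marchenko for smectic dislocations \cite{Brener}. Away from the impurities, the static field equation is
\begin{equation}
\partial_{\tilde x}\tilde E+\partial_y(\tilde E\,\partial_yu)=\partial_y^4u.
\end{equation}
It is satisfied whenever $\tilde E=\pm\partial_y^2u$. Since $\mathcal H$ solves the heat equation, the field
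\begin{equation}
u=-2\,{\rm sgn}(x)\ln(1+\tilde p_1\mathcal H/4)\label{CH}
\end{equation}
obeys $\tilde E={\rm sgn}(x)\,\partial_y^2u$. It is smooth across $x=0$ for $y\ne0$, and its first order is the linear field of impurity 1.

The second order of Eq.~(\ref{CH}) is the only admissible correction of that degree. Any other would differ from it by a derivative $\partial_x^i\partial_y^j$ of the linear Green's function with $2i+j=3$, which is odd in $y$. Evaluating $p_2E$ and adding the term with $1\leftrightarrow2$ gives
\begin{equation}
V_{\rm nl}=\frac{p_1p_2(p_1+p_2)}{16\rho^2k_0}\,\partial_y^2\mathcal H^2.
\end{equation}
Like $V_1$, this is exponentially small for $y^2\gg\lambda|x|$.

We next calculate the coefficients in mean-field theory, setting $k_L=1$. The density is $n=(\mu+k-k^2/2)/g_0$. Hence $k_0=1$, $\rho=n$, $c^2=g_0n$ and $n_k=0$, and the moment starts at second order.

Let $A$ and $\Theta$ be the sum and difference, divided by $\sqrt2$, of the amplitudes at $\pm\mathbf q$ along the condensate spinor. Let $Y$ and $Z$ be the same combinations for the orthogonal spinor. With $a=2g_sn$ and $b=2g_0n$, the static Bogoliubov energy is
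\begin{align}
&(\epsilon+b)A^2+\epsilon\Theta^2+(\epsilon+2k)(Y^2+Z^2)+aZ^2\nonumber\\
&+2(k-1)q_xA\Theta+2(k+1)q_xYZ\nonumber\\
&-2q_y(AZ+\Theta Y).\label{form}
\end{align}
At $k=1$ and small $q$, the stiffness of $\Theta$ is $(q_x^2+q_y^4/4)/2$, so $\lambda=1/2$.

The response $\chi$ is $2n$ times the $AA$ element of the inverse matrix of this form. At $k=1$, the solution for a unit source on $A$ is
\begin{gather}
A=\frac{W}{\mathcal D},\qquad Z=\frac{q_yD}{\mathcal D},\nonumber\\
Y=-\frac{2q_x\epsilon Z}{D},\qquad\Theta=-\frac{2q_xq_yZ}{D},\label{sol}
\end{gather}
where
\begin{align}
D&=\epsilon^2+q_x^2,\qquad W=(\epsilon+2+a)D-4\epsilon q_x^2,\nonumber\\
\mathcal D&=(\epsilon^2-q_x^2)^2+a\epsilon D+bW.
\end{align}
The result $\chi=2nW/\mathcal D$ agrees with Eq.~(16) of Ref.~\cite{He}. Its first nonanalytic term at small $q$ is
\begin{equation}
\frac{4n}{b^2(2+a)^2}\,\frac{q_x^2q_y^4}{q_x^2+q_y^4/4}.
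\end{equation}
Thus even the potential of Ref.~\cite{He} has a tail, which decays as $|x|^{-7/2}$.

The slower tail (\ref{wake}) requires $p$. The derivative $-\partial_k\chi/2n$ equals the $k$ derivative of the form (\ref{form}), namely $2q_xA\Theta+2Y^2+2Z^2+2q_xYZ$, evaluated on the solution (\ref{sol}). Equation (\ref{pexp}) then gives
\begin{align}
p=2g_I^2n\int\frac{d^2q}{(2\pi)^2}\frac{q_y^2}{\mathcal D^2}\big[&(\epsilon^2-q_x^2)(\epsilon^2+3q_x^2-4\epsilon q_x^2)\nonumber\\
&-2aq_x^2D\big].\label{p2}
\end{align}
This integral converges, and it is analytic in $a,b>0$.

To see that it is nonzero, take $\gamma\gg1$ at fixed $\eta$. Since $\mathcal D\ge abD$, the region $q\lesssim1$ contributes $O(\gamma^{-3})$ to the integral. For $q\gg1$ we have $\mathcal D\simeq\epsilon^2(\epsilon+a)(\epsilon+b)$, and the angular average of the numerator is $-\epsilon^4(\epsilon+a)$ to leading order. Restoring $k_L$,
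\begin{equation}
p\simeq-\frac{g_I^2nk_L^3}{\pi}\int_0^\infty\frac{d\epsilon}{(\epsilon+a)(\epsilon+b)^2}<0.
\end{equation}
By analyticity, Eq.~(\ref{p2}) is nonzero outside a set of couplings of measure zero.

\subsection{Two-phonon process for Rashba-type SOC}

On every ray other than the $x$ axis, $V_1$ and $V_{\rm nl}$ decay exponentially. The asymptotic force there comes from $V_2$. We calculate it from Eq.~(\ref{S}), including the bulk anharmonic vertices, which contribute at the same order as the impurity vertex. Momenta in this subsection are conjugate to $(\tilde x,y)$.

Write $u=\bar u+\delta u$, where $\bar u_{\mathbf q}=iq_xh_{\mathbf q}/\Delta$ is the linear static field and $\Delta=q_x^2+q_y^4$. The part of the integrand of Eq.~(\ref{S}) that is quadratic in $\delta u$ and linear in $h$ is
\begin{equation}
\partial_y\bar u\,\partial_{\tilde x}\delta u\,\partial_y\delta u+\tfrac12(h+\partial_{\tilde x}\bar u)(\partial_y\delta u)^2.
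\end{equation}
Vertices of order $h^2$ give only integrals over a single propagator. These have no scale and vanish. Between phonons of momenta $\mathbf l\pm\mathbf q/2$ and frequency $\omega$, the vertex is
\begin{equation}
\mathcal V=\frac{h_{\mathbf q}}{\Delta}\Big[\frac{q_x^2q_y^2}{2}-2q_xq_yl_xl_y+q_y^4\Big(l_y^2-\frac{q_y^2}{4}\Big)\Big].
\end{equation}
Introduce $G_\pm^{-1}=\omega^2+(l_x\pm q_x/2)^2+(l_y\pm q_y/2)^4$ and $M_0=2l_y^2+q_y^2/2$. Then
\begin{equation}
\mathcal V=\frac{h_{\mathbf q}}{\Delta}\Big[q_y^2\Big(M_0^2-q_y^4+\frac\Delta2\Big)-q_yl_y(G_+^{-1}-G_-^{-1})\Big].
\end{equation}
The last term cancels a propagator and so drops out. The one-loop action is $-\frac14{\rm Tr}(\mathcal VG\mathcal VG)$. Its part proportional to $p_1p_2$ gives
\begin{equation}
V_2=-\frac{c\,p_1p_2}{2\rho^2k_0^2\lambda}\int\frac{d^2q}{(2\pi)^2}\,\Pi(\mathbf q)\,e^{i(q_x\lambda x+q_yy)},\label{V2}
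\end{equation}
\begin{equation}
\Pi=\frac{q_y^4}{\Delta^2}\,{\rm f.p.}\!\int\frac{dl_y\,dl_x\,d\omega}{(2\pi)^3}\Big(M_0^2-q_y^4+\frac\Delta2\Big)^2G_+G_-.
\end{equation}
After the $l_x$ and $\omega$ integrals, the integrand is an even quartic polynomial in $l_y$ plus $O(l_y^{-2})$. The finite part (f.p.) subtracts this polynomial. There is no logarithmic divergence, so no renormalization scale enters.

Equation (\ref{V2}) has the form $y^{-4}$ times a function of $\lambda x/y^2$. This argument tends to zero along any ray other than the $x$ axis. Since $\Pi=O(|q_x|^{-3/2})$ at large $q_x$, we may set $x=0$.

By scaling it suffices to take $q_y=1$. Put $z=2|l_y|$, so that $M_0=(1+z^2)/2$. We integrate over $l_x$ and replace $\omega$ by $M=\sum_\pm[\omega^2+(l_y\pm\frac12)^4]^{1/2}$. This gives
\begin{equation}
\int\frac{dl_x\,d\omega}{(2\pi)^2}G_+G_-=\frac1\pi\int_{M_0}^\infty\frac{M\,dM}{(q_x^2+M^2)\,J},
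\end{equation}
with $J=[(M^2-M_0^2)(M^2-z^2)]^{1/2}$. The subtracted integrand is absolutely integrable in $(l_y,q_x)$, so the $q_x$ integral can be done first, by residues. With $Q=M_0^2-1$, we find $\int\Pi\,dq_x/2\pi=\mathcal C|q_y|^3/2\pi^2$, where
\begin{align}
\mathcal C={\rm f.p.}\!\int_0^\infty\!dz\int_{M_0}^\infty\frac{dM}{J}\Big[&\frac{Q^2(M+2)}{4(M+1)^2}\nonumber\\
&+\frac{Q}{2(M+1)}+\frac18\Big].\label{C}
\end{align}
The Fourier transform of $|q_y|^3$ is $6/\pi y^4$. Therefore, along any such ray,
\begin{equation}
V(\mathbf r)\simeq-\frac{3\,\mathcal C}{2\pi^3}\,\frac{c\,p_1p_2}{\rho^2k_0^2\lambda}\,\frac1{y^4}.\label{y4}
\end{equation}

It remains to show that $\mathcal C>0$, which the subtraction obscures. We split the bracket in Eq.~(\ref{C}) as
\begin{gather}
\frac{M_0^4-1}{4M}-\frac{Q^2}{4M^3}+\frac18+\mathcal R,\label{split}\\
\mathcal R=-\frac{Q}{2M(M+1)}+\frac{Q^2(2M+1)}{4M^3(M+1)^2}.\nonumber
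\end{gather}
Substitute $z=e^t=\tan(\beta/2)$ and $M=M_0/s$, with $s=\sin\psi$. Let $m={\rm sech}\,t=\sin\beta$. The measure becomes
\begin{equation}
\frac{dz\,dM}{J}=\frac{d\beta\,d\psi}{\sqrt{1-m^2s^2}},\qquad d\beta=m\,dt,\label{meas}
\end{equation}
with $0<\beta<\pi$ and $0<\psi<\pi/2$. Also $M_0=e^t/m$.

Let $T={\rm artanh}\,m$. The $\psi$ integrals of $s$ and $s^3$ with the weight (\ref{meas}) are $T/m$ and $[(1+m^2)T-m]/2m^3$. After symmetrizing in $t$, the first two terms of Eq.~(\ref{split}) give
\begin{align}
I_1={}&\tfrac14\,{\rm f.p.}\!\int dt\,T\,(4m^{-6}-3m^{-4}-1),\nonumber\\
I_2={}&-\tfrac18\,{\rm f.p.}\!\int dt\,\big[T(m^{-4}+3m^{-2}-1-3m^2)\nonumber\\
&\qquad\qquad\qquad-m^{-3}-2m^{-1}+3m\big].
\end{align}
We continue the identity $\int T\cosh(\nu t)\,dt=(\pi/\nu)\tan(\pi\nu/2)$ to even $\nu$. It shows that ${\rm f.p.}\int Tm^{-2j}dt$ equals $\pi^2/2$ times $1,\frac12,\frac38,\frac5{16}$ for $j=0,1,2,3$. The finite parts of $\int m^{-1}dt$ and $\int m^{-3}dt$ vanish, and $\int Tm^2dt=\int m\,dt=\pi$. Hence $I_1=-7\pi^2/64$ and $I_2=-7\pi^2/128$.

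The total mass of the measure (\ref{meas}) is the standard elliptic integral $2K(1/\sqrt2)^2=\Gamma(\frac14)^4/8\pi$. We arrive at the convergent expression
\begin{equation}
\mathcal C=\frac{\Gamma(\frac14)^4}{64\pi}-\frac{21\pi^2}{128}+\int\frac{\mathcal R\,d\beta\,d\psi}{\sqrt{1-m^2s^2}}.
\end{equation}
In terms of $v=1/M_0=1+\cos\beta$,
\begin{equation}
\mathcal R=\frac{(v^2-1)s^2}{2(1+vs)}+\frac{(v^2-1)^2s^4(2+vs)}{4(1+vs)^2}.
\end{equation}

The weight is symmetric under $\cos\beta\to-\cos\beta$. The first term of $\mathcal R$ is convex in $v$ and vanishes at $v=1$, so its integral is nonnegative. In the second term, $(2+vs)/(1+vs)^2\ge(2+v)/(1+v)^2$. This term is therefore at least $s^4\cos^2\beta\,(3+\cos\beta)/4$, whose part odd in $\cos\beta$ integrates to zero. Finally, the weight is at least $1+m^2s^2/2+3m^4s^4/8$. The remaining integrals are elementary, and
\begin{align}
\mathcal C\ge{}&\frac{\Gamma(\frac14)^4}{64\pi}-\frac{21\pi^2}{128}\nonumber\\
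&+\frac{3\pi^2}{4}\Big(\frac3{32}+\frac5{512}+\frac{105}{32768}\Big)>0.03.
\end{align}
Thus Eq.~(\ref{y4}) is nonzero whenever $p_1p_2\ne0$, and it is attractive for identical impurities.

\section{Conclusions and Discussions}

We have obtained the asymptotic Casimir potential between static impurities in the PW phase. For Raman-induced SOC it is the dipolar law (\ref{dip}). For Rashba SOC it is Eq.~(\ref{sum}), which decays as $|x|^{-3/2}$ along the condensate momentum and as $y^{-4}$ along all other rays. The oscillations of Ref.~\cite{He} describe shorter distances, and the healing length does not limit the range of the force. The amplitudes are fixed by bulk constants and by the single-impurity moment (\ref{p}).

The tails were derived in effective field theory under assumptions (i) and (ii), and they hold to all orders in the couplings within that framework. Our explicit values of $p$ are mean-field results for weak impurities. Zero-point corrections to $n_k$ can add a term linear in $g_I$, which we have not calculated. Such a term changes $p$ but not the form of the tails. Finite temperature, impurity recoil and the phase boundaries are not covered.

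The Raman-induced case appears the most accessible in experiments. For $\eta=1$ and a spin-dependent impurity, Eq.~(\ref{p1}) gives $p=g_I'n\alpha^2/k_L$, with $\kappa=1-\alpha^2$. In three dimensions, two such impurities separated perpendicular to the SOC axis have
\begin{equation}
V\simeq-\frac{g_I'^2\,n\,\alpha^4}{4\pi k_L^2(1-\alpha^2)^{3/2}\,r^3}.
\end{equation}
This is of second order in the impurity coupling, like the Yukawa potential. Unlike the two-phonon force of an ordinary dilute BEC, it is not suppressed by the gas parameter. For a strong impurity, $p$ could be measured from the dependence of its energy on the condensate momentum. Equation (\ref{dip}) would then predict the force with no adjustable parameter.

\end{document}
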